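\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Blocks of cuspidal modules]{Blocks of cuspidal
$\mathfrak{sl}(n+1)$-modules from a single weight space}
\author{Claude}
\date{Autonomous unpublished manuscript}

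\begin{abstract}
We give a short proof of the theorem of Grantcharov and Serganova
describing all blocks of cuspidal $\fsl(n+1)$-modules. The blocks are
read off from one commutation relation between operators on a weight
space. The classification of simple cuspidal modules is not assumed.

\medskip
\noindent 2020 MSC: 17B10, 17B35

\noindent Keywords and phrases: cuspidal module, block, quiver, finite
$W$-algebra
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated weight module with finite-dimensional weight spaces
is called cuspidal if every root vector acts on it bijectively. Fernando
\cite{Fe} and Futorny \cite{Fu} reduced the study of simple weight
modules with finite multiplicities to that of cuspidal ones, which occur
only in types $A$ and $C$. Mathieu \cite{M} classified the simple
cuspidal modules. In type $C$ they have no extensions in the category of
weight modules \cite{BKLM}. For $\g=\fsl(n+1)$ the category $\cC$ of
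cuspidal modules was determined by Grantcharov and Serganova \cite{GS}.
Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{main}
(a) A block of $\cC$ whose central character is singular or non-integral
is equivalent to the category of finite-dimensional $\C[[x]]$-modules.

(b) A block of $\cC$ whose central character is regular integral is
equivalent to the category of locally nilpotent representations of the
quiver $\cQ_n$ with $n$ vertices
$$
\xymatrix{\bullet \ar@(ul,ur)[]^{y} \ar@<0.5ex>[r]^x & \bullet
\ar@<0.5ex>[l]^x \ar@<0.5ex>[r]^y & \bullet \ar@<0.5ex>[l]^y
\ar@<0.5ex>[r]^x & \cdots \ar@<0.5ex>[l]^x \ar@<0.5ex>[r] & \bullet
\ar@<0.5ex>[l] \ar@(ul,ur)[]}
$$
subject to $xy=yx=0$.
\end{theorem}

Since cuspidal modules have finite length, the representations in (b) are
understood to be finite-dimensional, as in \cite{GS}. The labels $x$ and
$y$ alternate up to and including the last loop. For $n=1$ the picture
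means one vertex with a single loop (cf.\ \cite[Example 3.3]{GS}).

We know of two earlier proofs. Both begin with Mathieu's classification
and use translation functors for every type of central character. The
proof in \cite{GS} then computes self-extensions by means of cocycles,
constructs injective objects in a completion of $\cC$, translates them
out of the walls, and finds their endomorphism algebra. Mazorchuk and
Stroppel \cite{MS} use Gelfand--Zetlin realizations and identify the
regular blocks through the deformation theory of a Brauer tree algebra.

We work instead with one weight space. It is a module over an algebra
$W$, the minimal finite $W$-algebra of $\g$, which has only one nonlinear
family of defining relations, namely \eqref{XY}. Evaluating this relation
on highest weight vectors gives (a). Evaluating it on an exterior algebra
gives the relations of $\cQ_n$, and hence (b). No Ext groups, injective
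or projective objects, or completions are needed. We use the
Poincar\'e--Birkhoff--Witt (PBW) theorem, Ore localization, the
finite-dimensional representation theory of $\gl(n)$, and
Harish-Chandra's description of central characters. The translation
principle is used once, in the last step, to pass from a regular integral
central character to the trivial one. Everything else is proved below.

Several ingredients are known, and we include their short proofs to keep
the argument self-contained. The passage from cuspidal modules to
$W$-modules is due to G.~Liu and Y.~Li \cite{LL1}. They apply it in the
opposite direction, deducing the blocks of $W$ from Theorem \ref{main};
such a description had been anticipated by Petukhov \cite{Pe}. A
presentation of $W$ was first found by Premet \cite{Pr}. Our generators
are lifts of those used by G.~Liu and M.~Li \cite[\S3]{LL2}, and Lemma
\ref{simple} is their classification of simple $W$-modules, with the
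explicit calculation removed from the proof. Placing a quiver on the
multiplicity spaces of a reductive subalgebra is the classical method for
the Lorentz groups \cite{GP,Kh}. What we add is the direct determination
of the blocks in Proposition \ref{sing} and Section \ref{regular}.

Sections \ref{cusp} and \ref{algebra} reduce the problem to $W$ and give
its relations. Part (a) of the theorem is proved in Section
\ref{singular}, and part (b) in Section \ref{regular}.

\section{Cuspidal representations and localization}\label{cusp}

We work over $\C$. Let $U=U(\g)$, let $Z$ be its center, $\h$ the
diagonal Cartan subalgebra, and $Q$ the root lattice. For
$0\le i,j\le n$ let $E_{ij}\in\g$ be the traceless part of the elementary
matrix. These elements satisfy the usual commutation relations, and
$\sum_iE_{ii}=0$. We write a weight as
$\lambda=(\lambda_0,\dots,\lambda_n)$, where $\lambda_i=\lambda(E_{ii})$,
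and denote by $\chi_\lambda$ the central character of the Verma module
with highest weight $\lambda$. By Harish-Chandra's theorem every central
character has this form, and $\chi_\lambda$ determines and is determined
by the multiset $\{\lambda_i-i\}_{i=0}^n$. The character is
\emph{integral} if these numbers are congruent modulo $\Z$. It is
\emph{regular} if they are distinct, and \emph{singular} otherwise.

Every cuspidal module decomposes according to generalized central
characters and cosets of $Q$. Let $\cC^\chi_\nu$ consist of the cuspidal
modules with generalized central character $\chi$ and weights in $\nu+Q$.
The nonzero categories $\cC^\chi_\nu$ are the \emph{blocks} of $\cC$;
their indecomposability follows from the theorem.

For $1\le i\le n$ put $z_i=E_{0i}$ and $f_i=E_{i0}$. We identify
$\gl(n)$ with the span of the $E_{ij}$, $i,j\ge1$, so that
$\h\subset\gl(n)$. Put $I=E_{11}+\dots+E_{nn}$ and
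$\p=\gl(n)\oplus\bigoplus_i\C f_i$. For $i,j,l\ge1$ we have
\begin{equation}\label{comm}
[z_l,E_{ij}]=\delta_{li}z_j,\qquad [z_l,f_i]=-E_{il}-\delta_{li}I.
\end{equation}
The $z_i$ commute and are locally ad-nilpotent on $U$, so they generate
an Ore set $S$ (see \cite[Lemma 4.2]{M}). By PBW,
$U_S=U(\p)\otimes\C[z_1^{\pm1},\dots,z_n^{\pm1}]$ as a vector space.

Let $\cA_\nu$ be the abelian category of weight $U_S$-modules with
finite-dimensional weight spaces and weights in $\nu+Q$. Let
$\cA^\chi_\nu$ be its part with generalized central character $\chi$.
Then $\cC^\chi_\nu$ is a full subcategory of $\cA^\chi_\nu$.

\begin{lemma}\label{closed}
Let $0\to L\to M\to L'\to0$ be exact in $\cA_\nu$.

(i) $M$ is cuspidal if and only if $L$ and $L'$ are cuspidal.

(ii) If $L$ is cuspidal, $L'$ is a simple object, and the sequence does
not split, then $L'$ is cuspidal.
\end{lemma}

\begin{proof}
The weights of the $z_i$ form a basis of $Q$, so all weight spaces of an
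object of $\cA_\nu$ have the same dimension. If all root vectors act
injectively on the object, they therefore act bijectively. It is then
generated by one weight space, and so is cuspidal.

A root vector $e$ maps one weight space of $M$ to another by a block
triangular matrix, whose square diagonal blocks come from $L$ and $L'$.
This gives (i). In (ii), the vectors killed by a power of $e$ form a
$\g$-submodule $M'\subset M$ with $M'\cap L=0$. The subobject
$S^{-1}M'$ also meets $L$ trivially, and would split the sequence if it
were nonzero. Hence $M$ is cuspidal, and so is $L'$.
\end{proof}

For nonzero $\xi\in\C^n$ define $\pi_\xi:U\to U(\p)$ by
$\pi_\xi(uz^\alpha)=\xi^\alpha u$ for $u\in U(\p)$. Its kernel is the
left ideal generated by the $z_i-\xi_i$. Put
$$
W_\xi=\{w\in U(\p)\mid \pi_\xi([z_i,w])=0\text{ for all }i\}.
$$
The group $GL(n)$ acts on $U$ by automorphisms. It fixes $Z$ pointwise,
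preserves $\gl(n)$ and $\p$, and permutes the ideals $\ker\pi_\xi$
transitively. Thus all pairs $(W_\xi,\pi_\xi|_Z)$ are conjugate.

Let $A$ be the centralizer of $\h$ in $U_S$, and let $B$ be the
centralizer of $z_1,\dots,z_n$ in $A$. Note that $Z\subset B$.

\begin{lemma}\label{local}
Let $\xi=(1,\dots,1)$, and extend $\pi=\pi_\xi$ to $U_S$ by
$\pi(uz^\alpha)=u$, $\alpha\in\Z^n$.

(i) The map $\pi:A\to U(\p)$ is an isomorphism of left $U(\h)$-modules.
The space $W_\xi$ is a subalgebra of $U(\p)$, and $\pi$ restricts to an
isomorphism of algebras $B\to W_\xi$.

(ii) The multiplication map $U(\h)\otimes W_\xi\to U(\p)$ is injective.
\end{lemma}

\begin{proof}
For each weight vector $u\in U(\p)$ exactly one of the elements
$uz^\alpha$ has weight zero. This gives the first assertion. Let
$y\in A$ and $w=\pi(y)$. Since $\ker\pi=\sum_iU_S(z_i-1)$ is a left
ideal,
$$
\pi(z_iyz_i^{-1}-y)=\pi((z_i-1)y)=\pi((z_i-1)w)=\pi([z_i,w]).
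$$
So $y\in B$ if and only if $w\in W_\xi$. For $y\in B$ and $u\in U(\p)$
we have $\pi(uz^\alpha y)=\pi(uyz^\alpha)=u\pi(y)$. Hence $\pi$ is
multiplicative on $B$, and (i) follows.

For (ii), suppose that $\sum_kP_ky_k=0$, where the $y_k\in B$ are
linearly independent and the $P_k\in U(\h)=\C[\h^*]$ are not all zero.
Conjugating by the $z^\alpha$ gives $\sum_kP_k(\,\cdot+\beta)y_k=0$ for
all $\beta\in Q$. This is a polynomial identity in $\beta$. Its part of
top degree gives a nontrivial linear relation among the $y_k$ with scalar
coefficients, which is a contradiction.
\end{proof}

\section{The algebra acting on a weight space}\label{algebra}

From now on $\xi=(0,\dots,0,1)$, $\pi=\pi_\xi$, and $W=W_\xi$. By Lemma
\ref{local} and conjugacy, $W$ is an algebra and $\pi$ maps $Z$
homomorphically into its center. Put $m=n-1$. \emph{Unless stated
otherwise, the indices $i,j,k$ now run from $1$ to $m$.} Set
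$$
T=\sum_kE_{kk},\qquad q_{ij}=\sum_kE_{ik}E_{kj}+(T-n)E_{ij},\qquad
\tr q=\sum_kq_{kk},
$$
$$
Y_j=E_{nj},\qquad
X_l=f_l+\sum_kE_{lk}E_{kn}+E_{ln}(I-n)\quad(1\le l\le n).
$$
Let $C=\frac12\pi(\Omega)$, where
$\Omega=\sum_{l,l'=0}^nE_{ll'}E_{l'l}\in Z$ is the Casimir element. The
$E_{ij}$ and $Y_j$ span a subalgebra $\fa\subset\gl(n)$ of codimension
$n$. For $r\in\Z_{\ge0}^n$ write
$X^r=C^{r_n}X_1^{r_1}\cdots X_m^{r_m}$.

\begin{proposition}\label{pres}
We have $W=\bigoplus_rU(\fa)X^r$, and the map in Lemma \ref{local}(ii)
is bijective. The algebra $W$ is presented by the generators
$E_{ij},X_i,Y_i,C$ and the following relations: the $E_{ij}$ satisfy the
relations of $\gl(m)$, the element $C$ is central, and
\begin{gather}
[E_{ij},X_k]=\delta_{jk}X_i,\qquad [E_{ij},Y_k]=-\delta_{ik}Y_j,\qquad
[X_i,X_j]=[Y_i,Y_j]=0,\label{lin}\\
[X_i,Y_j]=q_{ij}+\delta_{ij}\left(\tfrac12\tr q-C\right).\label{XY}
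\end{gather}
\end{proposition}

\begin{proof}
By \eqref{comm}, $\fa\subset W$, and for $1\le l\le n$,
\begin{align*}
\pi([z_l,f_i])&=-\delta_{li}I-E_{il},\\
\pi([z_l,\textstyle\sum_kE_{ik}E_{kn}])
  &=\delta_{li}(n-1)+(1-\delta_{ln})E_{il},\\
\pi([z_l,E_{in}(I-n)])&=\delta_{li}(I+1-n)+\delta_{ln}E_{il}.
\end{align*}
The sum is zero, so $X_i\in W$. Next,
$$
\Omega=I^2-(n+1)I+2\sum_{l=1}^nf_lz_l+\sum_{i,k}E_{ik}E_{ki}
+E_{nn}^2+2\sum_kE_{nk}E_{kn}+T-mE_{nn}.
$$
Applying $\pi$ and substituting $I=T+E_{nn}$, we get
$C=X_n+\frac12\tr q$. Commuting the three terms of $X_i$ with $E_{nj}$
gives
\begin{align*}
[X_i,Y_j]={}&-\delta_{ij}f_n
+\Big(\sum_kE_{ik}E_{kj}-E_{ij}E_{nn}-\delta_{ij}\sum_kE_{nk}E_{kn}\Big)\\
&+(E_{ij}-\delta_{ij}E_{nn})(I-n)\;=\;q_{ij}-\delta_{ij}X_n,
\end{align*}
which is \eqref{XY}. The other relations are immediate, except for
$[X_i,X_j]=0$, which we deduce from the basis.

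Grade $U(\p)$ by the degree in $f_1,\dots,f_n$. The leading terms of
$X_1,\dots,X_m,C$ are $f_1,\dots,f_m,f_n$. Hence the $X^r$ form a basis
of $U(\p)$ as a left $U(\gl(n))$-module. By Lemma \ref{local}(ii), the
multiplication $U(\h')\otimes W\to U(\p)$ is injective for a suitable
$GL(n)$-conjugate $\h'$ of $\h$. In particular $\h'\cap\fa=0$, so
$\gl(n)=\h'\oplus\fa$. By PBW, the subspace
$U(\h')\otimes\bigoplus_rU(\fa)X^r$ already maps onto $U(\p)$. This
proves the first sentence of the proposition.

Since $[f_i,f_j]=0$, the element $[X_i,X_j]\in W$ has degree at most
one. So it lies in $U(\fa)+U(\fa)C+\sum_kU(\fa)X_k$. The eigenvalues of
$\operatorname{ad}T$ on this space are at most $1$, while
$[T,[X_i,X_j]]=2[X_i,X_j]$. Therefore $[X_i,X_j]=0$.

Finally, the listed relations allow us to move every $X_i$ and $C$ to the
right of $U(\fa)$. So the algebra they define is spanned by the products
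of PBW monomials of $U(\fa)$ with the $X^r$. These products are linearly
independent in $W$, so there are no further relations.
\end{proof}

Let $\cW^\chi$ be the category of finite-dimensional $W$-modules on which
$Z$ acts, through $\pi$, with generalized character $\chi$.

\begin{corollary}\label{equiv}
The categories $\cA^\chi_\nu$ and $\cW^\chi$ are equivalent.
\end{corollary}

\begin{proof}
We have $U_S=\bigoplus_{\alpha\in\Z^n}z^\alpha A$. Hence taking the
weight space $M\mapsto M^\nu$ is an equivalence from $\cA_\nu$ to the
category of finite-dimensional $A$-modules on which $\h$ acts by $\nu$.
Its inverse is $U_S\otimes_A-$. By Lemma \ref{local} and Proposition
\ref{pres}, $A=U(\h)\otimes B$ as an algebra, and $B\cong W$ compatibly
with the maps from $Z$.
\end{proof}

If $n=1$, then $W=\C[C]\cong Z$. So every $\cW^\chi$ is the category of
finite-dimensional $\C[[x]]$-modules. It has one simple object, and Lemma
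\ref{closed}(i) shows that a nonzero $\cC^\chi_\nu$ is all of
$\cA^\chi_\nu$. This proves Theorem \ref{main} for $n=1$. In the rest of
the paper $n\ge2$.

\section{Singular and non-integral blocks}\label{singular}

Weights of a $W$-module $N$ are taken with respect to
$H=(E_{11},\dots,E_{mm})$, and $N^{(\mu)}$ denotes the generalized weight
space of $\mu\in\C^m$. The generators $E_{ij},X_i,Y_i$ have weights
$\varepsilon_i-\varepsilon_j,\ \varepsilon_i,\ -\varepsilon_i$. We order
weights using the simple roots $\varepsilon_1-\varepsilon_2,\dots,
\varepsilon_{m-1}-\varepsilon_m,\varepsilon_m$. Call a vector
\emph{primitive} if it is killed by all $X_i$ and all $E_{ij}$ with
$i<j$. Let $\mathfrak n$ be the span of the $Y_j$ and the $E_{ij}$ with
$i>j$. If $\Gamma$ is a space of primitive vectors stable under $H$ and
$C$, then Proposition \ref{pres} gives
\begin{equation}\label{tri}
W\Gamma=U(\mathfrak n)\Gamma.
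\end{equation}

A nonzero primitive vector $v$ has \emph{type} $(\mu,c)$ if it is an
eigenvector of $H$ and $C$ with eigenvalues $\mu$ and $c$. By
\eqref{tri}, all weights of $Wv$ are then $\le\mu$, and its space of
weight $\mu-r\varepsilon_m$ is $\C Y_m^rv$ for every integer $r\ge0$. In
particular $Wv$ has a unique simple quotient. Applying this to the
universal module generated by such a vector, we see that a simple module
containing a primitive vector of type $(\mu,c)$ is determined by
$(\mu,c)$.

\begin{lemma}\label{string}
For each integer $r\ge1$ there is a polynomial $g_r$ such that
$$
X_mY_m^rv=r\,Y_m^{r-1}(g_r(H)-C)v
$$
for every primitive vector $v$ of every $W$-module.
\end{lemma}

\begin{proof}
By \eqref{XY}, $[X_m,Y_m]+C$ is an element of weight zero of
$U(\gl(m))$. It therefore acts as a fixed polynomial $g(H)$ on all
vectors killed by the $E_{ij}$, $i<j$. These $E_{ij}$ commute with $Y_m$,
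so they kill every $Y_m^lv$. Thus
\[
X_mY_m^rv=\sum_{l=0}^{r-1}Y_m^{r-1-l}[X_m,Y_m]Y_m^lv
=Y_m^{r-1}\sum_{l=0}^{r-1}\big(g(H-l\varepsilon_m)-C\big)v.\qedhere
\]
\end{proof}

Every $\gl(n)$-module is a $\p$-module on which $f_1,\dots,f_n$ act by
zero, and hence is a $W$-module. Let $P^+$ be the set of
$\lambda\in\h^*$ with $\lambda_i-\lambda_{i+1}\in\Z_{\ge0}$ for
$1\le i\le m$. For $\lambda\in P^+$ let $V(\lambda)$ be the simple
$\gl(n)$-module with highest weight $(\lambda_1,\dots,\lambda_n)$. Its
highest weight vector $v_\lambda$ is primitive.

\begin{lemma}\label{simple}
(i) $Z$ acts on $V(\lambda)$ by $\chi_\lambda$.

(ii) Every finite-dimensional simple $W$-module is isomorphic to the
simple quotient $L(\lambda)$ of $Wv_\lambda$ for some $\lambda\in P^+$.
\end{lemma}

\begin{proof}
An element $\zeta\in Z$ commutes with $I$, so by PBW it lies in
$U(\gl(n))\oplus\sum_{l,l'=1}^nf_lUz_{l'}$. Its first component
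$\zeta_0$ is central in $U(\gl(n))$, and $\pi(\zeta)$ acts on
$V(\lambda)$ as $\zeta_0$. The elements $\zeta$ and $\zeta_0$ act in the
same way on the highest weight vector of the Verma module of $\g$ with
highest weight $\lambda$. This proves (i).

Let $L$ be finite-dimensional and simple. The $X_i$ raise the eigenvalues
of $T$, so their common kernel in $L$ is a nonzero $\gl(m)$-module. Hence
$L$ has a primitive vector $v$ of some type $(\mu,c)$, with $\mu$
dominant for $\gl(m)$. Let $r\ge1$ be minimal with $Y_m^rv=0$. Then
$c=g_r(\mu)$ by Lemma \ref{string}. Define $\lambda\in P^+$ by
$$
(\lambda_1,\dots,\lambda_n)=(\mu_1,\dots,\mu_m,\mu_m-r+1).
$$
Then $v_\lambda$ has weight $\mu$, and $r$ is also minimal with
$Y_m^rv_\lambda=0$. By the same lemma $v_\lambda$ has type
$(\mu,g_r(\mu))$. Therefore $L\cong L(\lambda)$.
\end{proof}

\begin{proposition}\label{sing}
If $\chi$ is singular or non-integral and $\cW^\chi\ne0$, then
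$\cW^\chi$ is equivalent to the category of finite-dimensional
$\C[[x]]$-modules.
\end{proposition}

\begin{proof}
By Lemma \ref{simple}, $\chi=\chi_\lambda$ for some $\lambda\in P^+$. The
numbers $\lambda_1-1,\dots,\lambda_n-n$ decrease by positive integers. So
$\lambda_0$ is the only repeated entry of the multiset of $\chi$ in the
singular case. In the non-integral case it is the only entry congruent to
no other modulo $\Z$. Hence $\lambda$ is unique, and $L=L(\lambda)$ is
the only simple object of $\cW^\chi$.

Put $\mu=(\lambda_1,\dots,\lambda_m)$. For $N\in\cW^\chi$ let
$\Phi(N)=N^{(\mu)}$, with $x$ acting as the nilpotent operator
$E_{11}-\mu_1$. The functor $\Phi$ is exact and $\Phi(L)\neq0$, so $\Phi$
is faithful. We show that it is an equivalence.

All weights of $N$ are weights of $L$, so $\Phi(N)$ consists of primitive
vectors. The elements $E_{ii}-E_{jj}\in\fsl(m)$ act semisimply on $N$, so
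$E_{ii}=\mu_i+x$ on $\Phi(N)$. Let $r$ be minimal with $Y_m^r\Phi(L)=0$.
Then $\mu-r\varepsilon_m$ is not a weight of $L$, so $Y_m^r$ kills
$\Phi(N)$. On the other hand, $Y_m^{r-1}$ is injective on $\Phi(N)$, by
induction on the length of $N$. Lemma \ref{string} gives $C=g_r(H)$ on
$\Phi(N)$. Thus $H$ and $C$ act on $\Phi(N)$ by polynomials in $x$ that
do not depend on $N$.

Now let $\varphi:\Phi(N)\to\Phi(N')$ commute with $x$. Its graph
$\Gamma\subset\Phi(N\oplus N')$ is stable under $H$ and $C$, so
$\Phi(W\Gamma)=\Gamma$ by \eqref{tri}. The projection $W\Gamma\to N$
becomes an isomorphism under the exact faithful functor $\Phi$, hence is
an isomorphism. So $W\Gamma$ is the graph of a homomorphism $N\to N'$
extending $\varphi$, and $\Phi$ is full.

Finally, let $K$ be a finite-dimensional $\C[[x]]$-module. Let each
matrix in $\gl(n)$ act on $K$ as its trace times $x$. Then
$V(\lambda)\otimes K$ has a filtration with quotients $V(\lambda)$, so it
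lies in $\cW^\chi$. A $\gl(n)$-weight of $V(\lambda)$ is determined by
its first $m$ coordinates. Hence
$\Phi(V(\lambda)\otimes K)=v_\lambda\otimes K\cong K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\cC^\chi_\nu\ne0$. By Corollary \ref{equiv} and Proposition
\ref{sing}, $\cA^\chi_\nu$ has the required form. In particular it has
one simple object, so $\cC^\chi_\nu=\cA^\chi_\nu$ by Lemma
\ref{closed}(i).
\end{proof}

\section{Regular integral blocks}\label{regular}

Let $\Lambda=\bigoplus_{p=0}^m\Lambda^p$ be the exterior algebra on
$\theta_1,\dots,\theta_m$, and let $\partial_j$ be the odd derivations
with $\theta_i\partial_j+\partial_j\theta_i=\delta_{ij}$. Let
$K=\bigoplus_{p=0}^mK_p$ be a finite-dimensional graded space with
operators $a,b,t,c$ of degrees $1,-1,0,0$. On
$N(K)=\bigoplus_p\Lambda^p\otimes K_p$ put
\begin{equation}\label{model}
E_{ij}=\theta_i\partial_j\otimes1+\delta_{ij}\otimes t,\qquad
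X_i=\theta_i\otimes a,\qquad Y_i=\partial_i\otimes b,\qquad
C=1\otimes c.
\end{equation}
These are ordinary tensor products, with no sign rule. It is convenient
to replace $t$ and $c$ by
$$
s=(n+1)t,\qquad c'=c-\tbinom{n+1}2(t^2-t).
$$

\begin{lemma}\label{relations}
The formulas \eqref{model} define a $W$-module if and only if
$a^2=b^2=0$, the operators $s$ and $c'$ commute with $a$, $b$ and each
other, and
\begin{equation}\label{ab}
c'=(p+1)s-ab\ \text{ on }K_p\ (p>0),\qquad
c'=ps+ba\ \text{ on }K_p\ (p<m).
\end{equation}
\end{lemma}

\begin{proof}
We check the relations of Proposition \ref{pres}. Those of $\gl(m)$
always hold. The relations \eqref{lin} say that $t$ commutes with $a$ and
$b$, and that $a^2=b^2=0$. Centrality of $C$ says that $c$ commutes with
$a,b,t$. It remains to consider \eqref{XY}.

On $\Lambda^p\otimes K_p$ we have $T=p+mt$, and
$\sum_k\partial_k\theta_k=n-p$ on $\Lambda^{p-1}$. Therefore, on
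$\Lambda^p\otimes K_p$,
$$
q_{ij}=\theta_i\partial_j\otimes s
+\delta_{ij}\otimes\big(pt+n(t^2-t)\big),\qquad
\tfrac12\tr q=npt+\tbinom n2(t^2-t).
$$
The right side of \eqref{XY} is thus
$\theta_i\partial_j\otimes s+\delta_{ij}\otimes(ps-c')$. The left side is
$\theta_i\partial_j\otimes ab-\partial_j\theta_i\otimes ba$. Since
$\delta_{ij}=\theta_i\partial_j+\partial_j\theta_i$, the relation becomes
$$
\theta_i\partial_j\otimes\big(c'-(p+1)s+ab\big)
+\partial_j\theta_i\otimes\big(c'-ps-ba\big)=0.
$$
This follows from \eqref{ab}. Conversely, take $i=j$. Evaluating on a
monomial containing $\theta_i$ (if $p>0$), and on one not containing
$\theta_i$ (if $p<m$), gives \eqref{ab}.
\end{proof}

The homomorphisms $N(K)\to N(K')$ are exactly the maps $1\otimes\varphi$,
where $\varphi:K\to K'$ preserves degrees and commutes with $a,b,t,c$,
provided that $t$ is nilpotent on $K$ and $K'$. Indeed, a homomorphism
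preserves the generalized eigenspaces of $T$, and each $\Lambda^p$ is a
simple $\fsl(m)$-module.

\begin{lemma}\label{shape}
The simple objects of $\cW^{\chi_0}$ are the $\gl(m)$-modules
$\Lambda^0,\dots,\Lambda^m$ with $X_i=Y_i=C=0$. Every object of
$\cW^{\chi_0}$ is isomorphic to some $N(K)$ with $t$ nilpotent.
\end{lemma}

\begin{proof}
Lemma \ref{relations} with $a=b=t=c=0$ shows that the $\Lambda^p$ are
$W$-modules, and they are clearly simple. The weights $\lambda\in P^+$
with $\chi_\lambda=\chi_0$ are $(-l,1^l,0^{n-l})$ for $0\le l\le n$. Also
$\chi_0(\Omega)=0$. Comparing the types of primitive vectors gives
$L(\lambda)\cong\Lambda^{\min(l,m)}$. The first assertion now follows
from Lemma \ref{simple}.

Let $N\in\cW^{\chi_0}$, and let $N_p$ be the generalized eigenspace of
$T$ with eigenvalue $p$. Then $N=\bigoplus_{p=0}^mN_p$, and all
$\gl(m)$-composition factors of $N_p$ are $\Lambda^p$. By complete
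reducibility, $N_p=\Lambda^p\otimes K_p$ as an $\fsl(m)$-module. The
operators $T$ and $C$ commute with $\fsl(m)$, so $T=p+mt$ and $C=c$ for
operators $t,c$ on $K_p$, with $t$ nilpotent. By \eqref{lin}, the $X_i$
and the $Y_i$ define $\fsl(m)$-maps $\C^m\otimes N_p\to N_{p+1}$ and
$(\C^m)^*\otimes N_{p+1}\to N_p$. For $p<m$ the module $\Lambda^{p+1}$
occurs exactly once in $\C^m\otimes\Lambda^p$, and dually $\Lambda^p$
occurs exactly once in $(\C^m)^*\otimes\Lambda^{p+1}$. Hence
$X_i=\theta_i\otimes a$ and $Y_i=\partial_i\otimes b$ for some $a$ and
$b$.
\end{proof}

\begin{proposition}\label{reg}
The category $\cW^{\chi_0}$ is equivalent to the category of
finite-dimensional nilpotent representations of $\cQ_n$ with $xy=yx=0$.
\end{proposition}

\begin{proof}
Number the vertices $0,\dots,m$. A representation of $\cQ_n$ is a graded
space $K$ with four operators: the sum $a$ of the arrows pointing right,
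the sum $b$ of the arrows pointing left, and the loops
$u\in\operatorname{End}K_0$ and $v\in\operatorname{End}K_m$, extended by
zero to $K$. The products $ua$, $bu$, $av$, $vb$, $uv$, $vu$ vanish for
reasons of degree. The relations $xy=yx=0$ read
\begin{equation}\label{quiver}
a^2=b^2=0,\qquad au=va=ub=bv=0.
\end{equation}

The equations \eqref{ab} hold if and only if
\begin{equation}\label{loops}
s=ab+ba+u+v,\qquad c'=ps+ba+v\ \text{ on }K_p\quad(0\le p\le m)
\end{equation}
for some $u\in\operatorname{End}K_0$ and $v\in\operatorname{End}K_m$,
which are then unique. Assume \eqref{loops} and $a^2=b^2=0$. Then
$$
[s,a]=va-au,\qquad [s,b]=ub-bv.
$$
If these vanish, then $s$ commutes with $u+v=s-ab-ba$, hence with $v$ and
with $c'$. In that case we also have
$$
[c',a]=as-aba+va=au+va,\qquad [c',b]=-sb+bab-bv=-ub-bv.
$$
So the conditions of Lemma \ref{relations} are equivalent to
\eqref{quiver}. In other words, \eqref{loops} is a bijection between
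$W$-module structures \eqref{model} on $N(K)$ and representations of
$\cQ_n$ on $K$ satisfying $xy=yx=0$. A map preserving degrees commutes
with $a,b,t,c$ if and only if it commutes with $a,b,u,v$.

The product of any two different operators among $ab,ba,u,v$ is zero. So
their sum $s$ is nilpotent if and only if all four are nilpotent. A path
with nonzero action stays on a single edge or loop, so this is equivalent
to nilpotency of the representation. A nilpotent representation has a
filtration with one-dimensional quotients on which $a,b,u,v$ vanish, and
then $t$ and $c$ vanish on these quotients too. The composition factors
of $N(K)$ are therefore among the $\Lambda^p$, so $N(K)\in\cW^{\chi_0}$.
Thus $K\mapsto N(K)$ is a fully faithful functor to $\cW^{\chi_0}$. It is
essentially surjective by Lemma \ref{shape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
First let $\chi=\chi_0$ and $\cC^\chi_\nu\ne0$. By Corollary \ref{equiv}
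and Proposition \ref{reg}, $\cA^\chi_\nu$ has the required form. Let
$L_0,\dots,L_m$ be its simple objects. At least one is cuspidal, by Lemma
\ref{closed}(i). If $|p-p'|=1$, the arrow from $p'$ to $p$ gives a
non-split sequence $0\to L_p\to M\to L_{p'}\to0$. By Lemma
\ref{closed}(ii) all $L_p$ are cuspidal, and so
$\cC^\chi_\nu=\cA^\chi_\nu$.

In general $\chi=\chi_\lambda$, where $\lambda$ is the highest weight of
a finite-dimensional simple $\g$-module $F$. The translation principle
\cite[\S4.1]{BG} states that
$$
M\mapsto(M\otimes F)^{\chi_\lambda},\qquad
M\mapsto(M\otimes F^*)^{\chi_0}
$$
are mutually inverse equivalences between the categories of $\g$-modules
with generalized central characters $\chi_0$ and $\chi_\lambda$. Here a
superscript denotes the direct summand with that generalized central
character. If $M$ is cuspidal, a root vector acts on $M\otimes F$ and on
$M\otimes F^*$ as the sum of a bijective operator and a nilpotent
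operator commuting with it. So both functors preserve cuspidality, and
$\cC^{\chi_\lambda}_\nu$ is equivalent to $\cC^{\chi_0}_{\nu-\lambda}$.
\end{proof}

\begin{remark}
The argument also covers cuspidal generalized weight modules with
finite-dimensional generalized weight spaces. Since
$A\cong U(\h)\otimes W$, such a space is a $W$-module together with $n$
commuting nilpotent endomorphisms $h-\nu(h)$, where $h$ runs through a
basis of $\h$. As in Lemma \ref{closed}(i), cuspidality depends only on
the composition factors, and these are weight modules. So the blocks are
obtained from those of Theorem \ref{main} by equipping each object with
$n$ commuting nilpotent endomorphisms. This recovers the description in
\cite[Theorem 1(ii), (iv)]{MS}.
\end{remark}

\end{document}
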